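# A SHORT PROOF OF THE STRUCTURE THEOREM FOR EMBEDDED DISKS WITH MEAN CURVATURE SMALL IN $L^p$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Tinaglia's theorem that an embedded disk with large curvature and small mean curvature in $L^p$ contains a multi-valued graph. The minimal case, due to Colding and Minicozzi, is not assumed. The main tool is a stability inequality with a volume error, obtained from the inscribed radius.

## Introduction

The helicoid is the model for an embedded minimal disk near a point of large curvature. A basic form of this principle is due to Colding and Minicozzi [6, Theorem 0.4]: near such a point the disk contains an almost flat multi-valued graph. Tinaglia extended their theorem to disks of constant mean curvature [18], and then to disks whose mean curvature is small in $L^p$ [19]. We give a new proof of the last result. In simplified form it reads as follows.

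**Theorem 0.1** (Tinaglia). *For $N\in\mathbb Z_+$, $T\ge0$, $p\ge1$ and $q>2$ there are positive constants $C_1(N)$ and $C_2(N,T,p,q)$ with this property. Let $\Sigma\subset\overline B_2$ be a compact embedded disk through the origin with $\partial\Sigma\subset\partial B_2$. If*
$$\|H\|_{L^p}\le C_2,\qquad \|\nabla H\|_{L^q}\le T,\qquad \sup_\Sigma|A|\le 2C_1=2|A|(0),$$
*then $\Sigma\cap B_1$ contains an $N$-valued graph around the origin.*

Here $B_r\subset\mathbb R^3$ is the ball of radius $r$ about the origin, $A$ is the second fundamental form and $H$ is the mean curvature. In [19] the outer radius is a constant $l(N,p)>1$; we will see that any $l\ge1$ works. The full quantitative statement is Theorem 5.12.

The proof in [19] is a reduction to the minimal case. It uses the properness of complete embedded minimal surfaces of bounded curvature [12], half-space theorems, and a weak convex hull property. The minimal case occupies Sections 1–4 of [6] and also needs the analysis of almost stable sectors in [5, Corollary II.1.34]. The finer descriptions of disks in [2, 13] are built on the same theory.

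We use none of these results. The main step is the inequality
$$\int|K|f^2\le\frac32\int|\nabla f|^2+\Big(1+\frac R\delta\Big)^3,\tag{0.1}$$
where $K$ is the Gaussian curvature. It holds on the nonflat minimal surfaces that arise as limits, for functions $|f|\le1$ supported in $\overline B_R\cap\{|K|<(5\delta)^{-2}\}$. The error term does not depend on the number of sheets. Two applications of (0.1), with essentially the same test function, produce the multi-valued graph. They replace the decomposition into $\frac12$-stable pieces and the comparison of nearby sectors in [6], as well as the appeal to [5].

Several ideas are borrowed. The outline of Section 4 (polynomial growth, a doubling scale, many sectors of bounded total curvature) is that of [6], and the linear test function goes back to Pogorelov [16]. Passing to a minimal limit is the strategy of [18, 19]. The two-point method for the inscribed radius is due to Andrews [1] and Brendle [3], and we handle its regularity as in [3]. In related work, Colding and Minicozzi [7] show that the distance between two minimal hypersurfaces is a supersolution of an elliptic equation, and Niu [14] combines the inscribed radius with a volume estimate when $H>0$. We have not found (0.1) in the literature.

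## 1. Minimal Surfaces

1. **Notation and classical results.** Surfaces are smooth, and $\mathcal B_r(x)$ is an intrinsic ball. The unit normal $\nu$ satisfies $d\nu=-A$. We take $H=\frac12\operatorname{tr}A$, so that $K\le H^2$. On a minimal surface the principal curvatures are $\pm k$ with $k\geq 0$, and $|K|=k^2=\frac12|A|^2$. Total curvature means $\int|K|$.

Besides textbook Riemannian geometry and interior elliptic theory [11], we use three facts.

**(A)** A complete orientable immersed minimal surface in $\mathbb R^3$ that carries a positive solution of $\Delta u+|A|^2u=0$ is a plane [8, 10].

**(B)** A complete simply connected immersed minimal surface in $\mathbb R^3$ of finite total curvature is parametrized by $\operatorname{Re}P$, where $P:\mathbb C\to\mathbb C^3$ is a polynomial with $P'\cdot P'=0$ [15, §9].

**(C)** A semiconcave function has a second order Taylor expansion almost everywhere. These expansions give the absolutely continuous part of its distributional Hessian, and the singular part is nonpositive [9, §§6.3–6.4].

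2. **Limits of minimal surfaces.** The two lemmas below are known. We include their proofs.

**Definition 1.2.** *A lamination is a closed set $F\subset\mathbb R^3$ which is a disjoint union of complete, connected, injectively immersed minimal surfaces, its leaves, with $|A|$ uniformly bounded.*

Geodesic disks of a fixed small radius in the leaves are graphs. We call them sheets.

**Lemma 1.3.** *Every point of a nonflat leaf $M$ has a neighborhood in $\mathbb R^3$ that meets $F$ only in the sheet centered at that point.*

*Proof.* Otherwise sheets disjoint from the one centered at some $x\in M$ accumulate at $x$. Disjoint sheets that come close are nearly parallel. So one is locally a normal graph over the other, of a function that has a sign and satisfies the Harnack inequality. The accumulating sheets therefore continue, within their leaves, as normal graphs of nowhere vanishing functions $u_i\to0$ over disks exhausting the universal cover of $M$. By the Harnack and Schauder estimates, a subsequence of $u_i/u_i(x)$ converges to a positive solution of $\Delta u+|A|^2u=0$. This contradicts (A). □

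The second lemma is the intrinsic form [6, §1] of an estimate of Schoen and Simon [17]. For small $Q$ it goes back to Choi and Schoen [4].

**Lemma 1.4.** *There is a finite function $\Theta$, with $\Theta(Q)\to0$ as $Q\to0$, such that on every complete, simply connected, embedded minimal surface*
$$\int_{\mathcal B_s(x)}|K|\le Q\quad\Longrightarrow\quad s|A|(x)\le\Theta(Q).$$

*Proof.* If not, there are balls $\mathcal B_1(x_i)$ of bounded total curvatures $Q_i$ such that either $|A|(x_i)\to\infty$, or $Q_i\to0$ and $\inf_i|A|(x_i)>0$. Let $y_i$ maximize $(1-\operatorname{dist}(x_i,\cdot))|A|$, and rescale so that $|A|(y_i)=1$. The ball about $y_i$ whose radius is half of that maximum then has $|A|\le2$ and total curvature at most $Q_i$. Normal coordinates are global by the Cartan–Hadamard theorem. In them, after translation, these balls subconverge smoothly to a nonflat minimal immersion $X$. This rules out $Q_i\to0$.

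In the remaining case $X$ is complete and (B) applies, with $d=\deg P\ge2$. The leading coefficient of $P$ is a null vector, so after a rotation $X_1+iX_2$ is a nonzero multiple of $\zeta^d$ plus terms of lower degree. Hence $X$ meets a large vertical cylinder transversally, along a simple closed curve of the $\zeta$-plane whose image winds $d$ times around the axis. The approximating surfaces are embedded, so they contain simple closed curves that lie on the cylinder and wind $d\ge2$ times. No such curve exists. □

## 2. Compactness Theorem

In this section we show that a nonflat limit of embedded disks is simply connected.

**Theorem 2.5.** *Let $\Sigma_n\subset\overline B_{R_n}$ be compact embedded disks through the origin, with $\partial\Sigma_n\subset\partial B_{R_n}$ and $R_n\to\infty$. Suppose that $|A|\le2$ and $\|H\|_{L^{p_n}}\le R_n^{-2}$ on $\Sigma_n$, where $1\le p_n\le\infty$. Then a subsequence converges to a lamination $F$ with $|A|\le2$.*

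*If the leaf $M$ through the origin is not flat, then it is simply connected, and on each closed ball $\overline{\mathcal B}_R(0)\subset M$ the inclusion is a $C^1$ limit of embeddings $G_n$ into $\Sigma_n$ with $G_n(0)=0$.*

*Proof.* Write $|S|$ for the area of $S\subset\Sigma_n$. Hölder's inequality gives
$$\int_S|H|\le R_n^{-2}(1+|S|).\tag{2.1}$$
Away from its boundary, $\Sigma_n$ is locally a graph over a tangent disk of fixed radius, with bounded $C^2$ norm. Such graphs are locally precompact in $C^1$. By a diagonal argument we may assume that each limit graph is a limit along the whole sequence. By (2.1) the limits are weak, hence smooth, minimal graphs, and they have $|A|\le2$. They do not cross, since $\Sigma_n$ is embedded. By the maximum principle, two of them agree near any common point. So they fit together into a lamination $F$.

Suppose that $M$ is not flat, and let $\Omega\subset M$ be a compact connected smooth domain containing $0$. By Lemma 1.3, short closed normal segments centered on $\Omega$ form a tube $U$ with $U\cap F=\Omega$. For large $n$, the compact set $\Sigma_n\cap U$ avoids the ends of the segments and is transverse to them. It is therefore a finite covering of $\Omega$. Locally it consists of normal graphs of functions $u_n$ that are bounded in $C^2$ and tend to zero in $C^1$. Transport around a loop preserves or reverses the order of the points on a segment. So *every lift of a loop closes up after at most two turns*.

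If $M$ is not simply connected, let $\gamma$ be a shortest noncontractible loop based at $0$. It is a simple geodesic loop, with a corner of exterior angle $\beta\in[0,\pi)$. Take $\Omega\supset\gamma$. A component $\gamma_n$ of the preimage of $\gamma$ is a simple closed curve of length at most a constant $C$. It has at most two corners, whose angles tend to $\beta$. Its geodesic curvature tends to zero, because $(\gamma+u_n\nu)''$ is a bounded multiple of $\nu$ plus $o(1)$. It bounds a disk $S_n\subset\Sigma_n$, and the Gauss–Bonnet theorem gives
$$\liminf\int_{S_n}K\ge2\pi-2\beta>0.$$
On the other hand, the first variation formula for the position vector and (2.1) give
$$2|S_n|\le CR_n+2R_n\int_{S_n}|H|\le CR_n+2R_n^{-1}(1+|S_n|).$$
Thus $|S_n|\le CR_n+1$ for large $n$. Since $K\le H^2\le2|H|$, (2.1) gives $\int_{S_n}K\le2R_n^{-2}(CR_n+2)\to0$, a contradiction.

So $M$ is simply connected, and $\overline{\mathcal B}_R(0)$ is a disk. The covering over it is trivial, and the component through $0$ defines $G_n$. □

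## 3. A Weak Stability Property

In this section we prove (0.1). Let $M$ be a nonflat leaf of a lamination $F$, with a unit normal $\nu$. Fix $\delta>0$ and put $\Omega=\{x\in M:\delta k(x)<\frac15\}$.

For $x\in\Omega$, let $\rho(x)$ be the largest $t\le\delta$ such that the open ball of radius $t$ about $x+t\nu(x)$ misses $F$. Equivalently,
$$\frac1{\rho(x)}=\max\Big\{\frac1\delta,\ \sup_{y\in F\setminus\{x\}}\frac{2(y-x)\cdot\nu(x)}{|y-x|^2}\Big\}.$$
If $x$ and $y$ are both close to $x_0\in\Omega$, they lie in one sheet by Lemma 1.3, and the quotient is at most $k(x_0)+o(1)<1/\delta$. It is also less than $1/\delta$ if $|y-x|>2\delta$. So for $x$ near $x_0$ we may restrict $y$ to a compact subset of $F\setminus\{x_0\}$, and the quotients are then uniformly $C^2$ in $x$. It follows that $\rho$ is positive, locally Lipschitz and locally semiconcave. Moreover, if $\rho(x)<\delta$, the ball touches $F$ at a second point.

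Let $z=x+\rho\nu$ be the center of the ball. Since $dz=(I-\rho A)dx+\nu\,d\rho$, the form
$$\hat g=|dz|^2-d\rho^2=|(I-\rho A)dx|^2$$
is a locally Lipschitz Riemannian metric on $\Omega$. Its area element $d\hat a$ is $1-\rho^2k^2$ times that of $M$. Let $\hat\Delta$ be its Laplacian.

**Lemma 3.6.** *Almost everywhere on $\{\rho<\delta\}$,*
$$\hat\Delta\rho\le-\frac{\rho k^2}{1-\rho^2k^2}.$$

*Proof.* We work at a point $x_0$ where $\rho$ has a second order expansion, and compute with its Taylor polynomial. Taking the $\hat g$-divergence of the identity $d\rho=\nu\cdot dz$ gives
$$\hat\Delta\rho=\nu\cdot\hat\Delta z-\frac k{1-\rho k}+\frac k{1+\rho k}=\nu\cdot\hat\Delta z-\frac{2\rho k^2}{1-\rho^2k^2}.\tag{3.1}$$

Write the second point of contact as $y_0=z-\rho\nu'$. Then $\nu'\ne\nu$ is a unit normal to the leaf through $y_0$. Let $y(x)$ be any smooth map into that leaf with $y(x_0)=y_0$. The function $|z-y|^2-\rho^2$ is nonnegative and vanishes at $x_0$, so $d\rho=\nu'\cdot dz$ there.

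We may therefore choose $y$ with $dy=dz-\nu'd\rho$ at $x_0$. Then $|dy|^2=\hat g$ at $x_0$, so $\nu'\cdot\hat\Delta y$ is the trace of the second fundamental form of the leaf, which is zero. Also $|dz-dy|^2=d\rho^2$. Hence
$$0\le\tfrac12\hat\Delta\big(|z-y|^2-\rho^2\big)=\rho\,\big(\nu'\cdot\hat\Delta z-\hat\Delta\rho\big).\tag{3.2}$$

Finally, $(z,\rho)$ is an isometric immersion of $\hat g$ into Minkowski space, so its Laplacian is normal: $\hat\Delta z\cdot dz=\hat\Delta\rho\,d\rho$. Thus $\hat\Delta z-(\hat\Delta\rho)\nu$ is orthogonal to the two-dimensional image of $dz$. So is the nonzero vector $\nu-\nu'$. The first vector is therefore a multiple of the second, and is orthogonal to $\nu+\nu'$. That is,
$$(\nu+\nu')\cdot\hat\Delta z=(1+\nu\cdot\nu')\,\hat\Delta\rho.$$
Together with (3.1) and (3.2), this gives
$$(1-\nu\cdot\nu')\,\hat\Delta\rho\le-\frac{2\rho k^2}{1-\rho^2k^2}.$$
Since $0<1-\nu\cdot\nu'\le2$, the lemma follows. □

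**Theorem 3.7.** *Inequality (0.1) holds for every Lipschitz function $f$ on $M$ with $|f|\le1$ and compact support in $\Omega\cap\overline B_R$.*

*Proof.* On $\{\rho=\delta\}$ the function $\rho$ is maximal, so $\hat\Delta\rho\le0$ almost everywhere there. By (C), the singular part of $\hat\Delta\rho$ is nonpositive. We may therefore multiply by $f^2/\rho$ and integrate by parts. Lemma 3.6 gives
$$\int_{\{\rho<\delta\}}|K|f^2\le\int\big\langle d\rho,d(f^2/\rho)\big\rangle_{\hat g}\,d\hat a\le\int|df|_{\hat g}^2\,d\hat a\le\int\frac{1+\rho k}{1-\rho k}|\nabla f|^2\le\frac32\int|\nabla f|^2.$$

Let $S=\{\rho=\delta\}\cap\operatorname{supp}f$. For $x\in S$ and $0<t<\delta$, the unique point of $F$ nearest to $x+t\nu(x)$ is $x$. So $(x,t)\mapsto x+t\nu(x)$ maps $S\times(0,\delta)$ injectively into $B_{R+\delta}$, with Jacobian $1-t^2k^2\ge\frac{24}{25}$. Hence
$$\int_S|K|f^2\le\frac{|S|}{25\delta^2}\le\frac{\operatorname{Vol}(B_{R+\delta})}{24\delta^3}\le\Big(1+\frac R\delta\Big)^3.\qquad\square$$

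## 4. Flat Sectors

Throughout this section $M$ is a nonflat simply connected leaf through the origin, with $|A|\le2$. We show that $M$ contains almost flat sectors of arbitrarily large angle.

In geodesic polar coordinates about $0$ the metric is $dr^2+J^2d\theta^2$, where $J_{rr}=|K|J$ and $J(0,\theta)=0$. On the circle of directions consider the measures $\sigma_r=J_r(r,\theta)\,d\theta$, and let $\sigma(r)$ be the total mass of $\sigma_r$. For an arc $I$,
$$\sigma_b(I)-\sigma_a(I)=\int_{[a,b]\times I}|K|.$$
We say that $\theta$ is *normalized at $a$* if the circle is parametrized so that $d\theta=\sigma_a$. Convexity of $J$ then gives
$$r-a\le J\le rJ_r\qquad(r\ge a).\tag{4.1}$$

We record two estimates. For the first, normalize $\theta$ at $a$, and let $I^\circ$ be the arc $I$ with a unit arc removed from each end. If $x\in[2a,b]\times I^\circ$, then $J\ge r(x)/4$ on $\mathcal B_{r(x)/4}(x)$ by (4.1), so this ball lies in $[a,2b]\times I$. By Lemma 1.4,
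$$\int_{[a,2b]\times I}|K|\le Q\quad\Longrightarrow\quad r|A|\le4\Theta(Q)\ \text{ on }[2a,b]\times I^\circ.\tag{4.2}$$

For the second, given a function $\psi(\theta)$, let $L(r)=\int\psi^2J\,d\theta$. Then $L$ is convex, $L'=\int\psi^2d\sigma_r$ and $L\le rL'$. Let $0\le b\le\lambda$ and $\phi=1-r/(2\lambda)$. Two integrations by parts give
$$\begin{aligned}\int_{\{b\le r\le2\lambda\}}\Big(|K|\phi^2-\frac32\phi'^2\Big)\psi^2&=\int_b^{2\lambda}\Big(L''\phi^2-\frac32L\phi'^2\Big)dr\\&=\frac1{8\lambda^2}\int_b^{2\lambda}L\,dr-L'(b)\phi(b)^2-\frac{L(b)\phi(b)}\lambda\\&\ge\frac1{16}L'(\lambda)-L'(b).\end{aligned}\tag{4.3}$$
The last step uses $L(r)\ge(r-\lambda)L'(\lambda)$ and $\phi(b)^2+b\phi(b)/\lambda\le1$.

**Lemma 4.8.** *As $r\to\infty$, we have $\sigma(r)\to\infty$ and $\sigma(r)=O(r^3)$.*

*Proof.* If $\sigma$ were bounded, $M$ would have finite total curvature, and Lemma 1.4 with $s\to\infty$ would make it flat. For the upper bound, apply Theorem 3.7 to $f=\max(\phi,0)$ with $\delta=\frac1{10}$. By (4.3) with $\psi=1$ and $b=0$, we get $\frac1{16}\sigma(\lambda)-2\pi\le(1+20\lambda)^3$. □

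In the next lemma the error term of (0.1) is shared among so many sectors that it becomes negligible.

**Lemma 4.9.** *There is an absolute constant $C_0$ such that for every $\lambda\ge4$ there are $a>0$ and an arc $I$ with $\sigma_a(I)=\lambda$ and $\sigma_{\lambda a}(I)\le C_0\lambda$.*

*Proof.* By Lemma 4.8, $\sigma(r)/r^4$ attains a maximum on each half-line $[r_1,\infty)$ with $r_1>0$. So there are radii $a$, with $\sigma(a)$ as large as we please, such that $\sigma(ta)\le t^4\sigma(a)$ for all $t\ge1$. Rescale so that $a=1$, and normalize $\theta$ at $1$. Let $m=\lfloor\sigma(1)/(4\lambda)\rfloor$. Then $m$ is as large as we please, and
$$\sigma(t)\le8m\lambda t^4\qquad(t\ge1).\tag{4.4}$$

The circle contains $2m$ nonoverlapping arcs of length $\lambda+4$. By (4.4), at least $m$ of them, say $I_1,\dots,I_m$, satisfy $\sigma_{4\lambda}(I_i)\le8\lambda(4\lambda)^4$. By (4.2), $|A|$ is bounded on the sectors $[2,2\lambda]\times I_i^\circ$ in terms of $\lambda$ alone. So Theorem 3.7 applies on their union, with an error term $E(\lambda)$ independent of $m$. We may assume that $m\ge E(\lambda)$.

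Let $\psi$ equal $1$ on the middle arc of length $\lambda$ of each $I_i$, vanish outside the arcs $I_i^\circ$, and be linear in between. Then $\int\psi'^2d\theta=2m$. Let $f=\phi\psi$ for $3\le r\le2\lambda$. Extend $f$ linearly in $r$ to vanish at $r=2$, and by zero elsewhere. Theorem 3.7, (4.3) with $b=3$, and (4.1) give
$$\frac1{16}L'(\lambda)-L'(3)\le\frac32\int_2^3L\,dr+\frac32\int_2^{2\lambda}\frac{2m}{r-1}\,dr+E(\lambda)\le\frac92L'(3)+3m\log(2\lambda)+m.$$
By (4.4), $L'(3)\le\sigma(3)\le648\,m\lambda$. Hence $L'(\lambda)\le C_0m\lambda$ with $C_0$ absolute. One of the $m$ middle arcs therefore has $\sigma_\lambda$-measure at most $C_0\lambda$. □

Let $\mathcal P=(0,\infty)\times\mathbb R$, and let $\Pi(r,\theta)=(r\cos\theta,r\sin\theta,0)$ be the universal covering of the punctured plane by $\mathcal P$.

**Theorem 4.10.** *There are scales $s_j>0$, rotations $O_j$ and embeddings $\Phi_j:[1/j,j]\times[-j,j]\to M$, with $\operatorname{dist}_M(0,\Phi_j(r,\theta))=s_jr$, such that $s_j^{-1}O_j\Phi_j\to\Pi$ in $C^1$ on compact subsets of $\mathcal P$.*

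*Proof.* Fix $j\ge2$ and put $\Lambda=4j^2$. Choose a positive integer $\kappa$ with $4\Theta(C_0\Lambda/\kappa)\le1/j$, and apply Lemma 4.9 with $\lambda=\Lambda^\kappa$. Cut $I$ into arcs of $\sigma_a$-measure $\Lambda$, and cut $[a,\lambda a]$ at the radii $\Lambda^ia$. This divides a sector of total curvature at most $C_0\lambda$ into $\kappa\lambda/\Lambda$ cells. One cell $[c,\Lambda c]\times I'$ has total curvature at most $C_0\Lambda/\kappa$, and $\sigma_c(I')\ge\Lambda$. By (4.2),
$$r|A|\le1/j\quad\text{on }[2c,2j^2c]\times I'',$$
for an arc $I''$ with $\sigma_{2c}(I'')\ge\Lambda-2\ge2j$.

Rescale by $1/s_j$, where $s_j=2jc$, and normalize $\theta$ at the inner radius $1/j$. Polar coordinates on this sector define $\Phi_j$. There $J_{rr}=|K|J\le J_r/(j^2r)$, so $1\le J_r\le j^{2/j^2}$. By (4.1), as $j\to\infty$,
$$J_r\to1,\qquad J\to r,\qquad|A|\to0$$
uniformly on compact subsets of $\mathcal P$.

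Let $X=s_j^{-1}O_j\Phi_j$, $e_1=X_r$ and $e_2=X_\theta/J$. Choose $O_j$ so that $e_1,e_2$ are the first two coordinate vectors at $(1,0)$. Up to normal components of size at most $(1+J)|A|$, we have
$$\partial_re_1=\partial_re_2=0,\qquad\partial_\theta e_1=J_re_2,\qquad\partial_\theta e_2=-J_re_1.$$
Hence $e_1\to(\cos\theta,\sin\theta,0)$ and $e_2\to(-\sin\theta,\cos\theta,0)$, so $dX\to d\Pi$, all locally uniformly. Since $|X-\Pi|\le2r$ and $r$ can be taken arbitrarily small, also $X\to\Pi$. □

## 5. Structure Theorem

We now transfer the sectors of Theorem 4.10 to the approximating disks. Let $D_r$ be the disk of radius $r$ about the origin in the horizontal plane.

**Definition 5.11** (see [6]). *An $N$-valued graph over $D_b\setminus D_a$ is the image of an embedding of the form*
$$(r,\theta)\mapsto(r\cos\theta,r\sin\theta,u(r,\theta)),\qquad a\le r\le b,\quad|\theta|\le N\pi.$$
*Its gradient is the gradient of $u$ in the metric $dr^2+r^2d\theta^2$.*

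Let $[H]_\alpha$ be the Hölder seminorm of $H$ with respect to intrinsic distance.

**Theorem 5.12.** *For $N\in\mathbb Z_+$, $\omega>1$ and $\varepsilon>0$ there is $C_1=C_1(N,\omega,\varepsilon)>0$ with the following property. Fix $l\ge1$, $1\le p\le\infty$, $T\ge0$, and either $q>2$ or $\alpha\in(0,1]$. Then there is $C_2>0$, depending only on these data and on $N,\omega,\varepsilon$, for which the statement below is true.*

*Let $r_0>0$, and let $\Sigma\subset\overline B_{lr_0}$ be a compact embedded disk through the origin with $\partial\Sigma\subset\partial B_{lr_0}$. Suppose that*
$$\sup_\Sigma|A|\le\frac{2C_1}{r_0}=2|A|(0),\qquad r_0^{1-2/p}\|H\|_{L^p}\le C_2,$$
*and that, according to the choice made,*
$$r_0^{2-2/q}\|\nabla H\|_{L^q}\le T\qquad\text{or}\qquad r_0^{1+\alpha}[H]_\alpha\le T.\tag{5.1}$$
*Then, after a rotation and for some $\overline R<r_0/\omega$, there is an $N$-valued graph $\Sigma_g\subset\Sigma\cap B_{r_0}$ over $D_{\omega\overline R}\setminus D_{\overline R}$ with gradient at most $\varepsilon$ and $\operatorname{dist}_\Sigma(0,\Sigma_g)\le4\overline R$.*

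Taking $l=2$ gives Theorem 0.1 and, with $p=\infty$, Theorem 4.16 of [19].

*Proof.* By scaling, assume that $r_0=1$. Suppose that the choice $C_1=n$ fails for every $n\in\mathbb Z_+$. For each $n$ there are then fixed data $l,p,T$ and $q$ or $\alpha$, and counterexamples with $\|H\|_{L^p}$ arbitrarily small. Dilate them by $n$, so that $|A|\le2$, $|A|(0)=1$ and the outer radius is $R_n=nl\ge n$. Rotate them to be horizontal at the origin.

Keep $n$ fixed. Near the origin these counterexamples are graphs over a disk of universal radius. By (5.1), together with Morrey's inequality in the first case, their mean curvatures are bounded there in a Hölder norm. By the Schauder estimates, as $\|H\|_{L^p}\to0$ they subconverge in $C^2$, over the disk of half the radius, to a minimal graph $\Gamma_n$ with $|A|\le2$ and $|A|(0)=1$. So we can select a counterexample $\Sigma_n$ with $\|H\|_{L^p}\le R_n^{-2}$ whose graph at the origin is within $1/n$ of $\Gamma_n$ in $C^2$.

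Apply Theorem 2.5 to the disks $\Sigma_n$. The minimal graphs $\Gamma_n$ subconverge smoothly near the origin, so the leaf $M$ has $|A|(0)=1$. Thus $M$ is nonflat and simply connected, and Theorem 4.10 applies.

Let $W=[\frac12,\omega+1]\times[-N\pi-1,N\pi+1]$. If we take first $j$ and then $n$ large, the embedding
$$Z=s_j^{-1}O_j\circ G_n\circ\Phi_j:W\to s_j^{-1}O_j\Sigma_n$$
is as close as we please to $\Pi$ in $C^1$. Its horizontal projection lifts to a map $W\to\mathcal P$ that is $C^1$-close to the identity. Since $W$ is convex, this lift is a diffeomorphism onto a set containing $[1,\omega]\times[-N\pi,N\pi]$. Hence $Z(W)$ contains an $N$-valued graph over $D_\omega\setminus D_1$ that lies in $B_{\omega+1}$ and has gradient at most $\varepsilon$. Its point over $(1,0)$ comes from a point of $W$ with $r<2$. The image under $s_j^{-1}O_j\circ G_n$ of a radial geodesic joins it to the origin and has length less than $4$.

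Now undo the dilations, and put $\overline R=s_j/n$. For $n>(\omega+1)s_j$ we have $\overline R<1/\omega$, and the graph lies in $B_1$. So the selected counterexample satisfies the conclusion of the theorem, a contradiction. □

Hypothesis (5.1) was used only to keep the limit from being flat. The example in [19, §5] shows that it cannot be omitted.
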